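\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lpt}{\mathrm{lpt}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vep}{\varepsilon}

\title{Longest Path Transversals Below the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every connected $n$-vertex graph has a set of $n^{3/7+o(1)}$ vertices meeting all of its longest paths, and that the same holds for longest cycles in $2$-connected graphs. The best previous bound for both problems was $\sqrt{8n}$. The exponent drops to $1/3$ for graphs of bounded degree and for graphs excluding a fixed minor. For pairwise intersecting maximum subdivisions of any fixed connected multigraph, we improve the known bound from $O(n^{2/3})$ to $O(\sqrt n\log n)$.
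\end{abstract}

\section{Introduction}

Two longest paths in a connected graph always share a vertex. Gallai~\cite{Gal} asked whether one vertex must lie on all of them, and Walther~\cite{Wal} showed that this can fail. Let $\lpt(G)$ be the least size of a \emph{longest path transversal}, that is, a vertex set meeting every longest path of $G$. Gr\"unbaum~\cite{Gru} found a connected graph with $\lpt(G)=3$. No larger value is known, and the question of Walther and Zamfirescu~\cite{Zam} whether $\lpt$ is bounded on connected graphs is still open.

For connected graphs on $n$ vertices, Rautenbach and Sereni~\cite{RS} gave an upper bound slightly below $n/4$. The first sublinear bound, $8n^{3/4}$, is due to Long, Milans and Munaro~\cite{LMM}. Kierstead and Ren~\cite{KR} lowered it to $5n^{2/3}$, and Norin, Steiner, Thomass\'e and Wollan~\cite{NSTW} to $\sqrt{8n}$, which to our knowledge is the best bound in terms of $n$. In terms of the length $\ell$ of a longest path, Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS} proved $\lpt(G)\le \ell^{1/2+o(1)}$. Their bound is strong when $\ell$ is small, but it does not go below $\sqrt n$ when $\ell$ is linear in $n$. We prove that $\lpt(G)\le n^{3/7+o(1)}$.

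The corresponding parameter for longest cycles is denoted $\lct(G)$. Its natural setting is the class of $2$-connected graphs, where any two longest cycles meet. There the bounds $O(n^{3/4})$, $O(n^{2/3})$ and $\sqrt{8n}$ were obtained in \cite{LMM}, \cite{KR} and \cite{NSTW}, respectively. We prove that $\lct(G)\le n^{3/7+o(1)}$. For planar graphs, for every other proper minor-closed class, and for graphs of bounded degree, both of our bounds become $n^{1/3+o(1)}$ (Corollary~\ref{cor:main}).

Long, Milans and Munaro treated the two problems together. Let $R$ be a connected multigraph with $m\ge1$ edges. A \emph{maximum $R$-subdivision} in $G$ is a subgraph that is a subdivision of $R$ and has as many vertices as possible, and $\tau_R(G)$ is the least size of a vertex set meeting all such subgraphs. The main theorem of \cite{LMM} gives $\tau_R(G)\le 8m^{5/4}n^{3/4}$ when these subgraphs pairwise intersect. Kierstead and Ren~\cite{KR} improved this to $\max\{5n^{2/3},2m^2n^{1/3}\}$ for $n>m^3$. In Section~\ref{sec:sub} we obtain $O((\sqrt n+m)\log n)$. Section~\ref{sec:path} builds on that argument to pass the square root for paths and cycles.

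\section{Maximum subdivision transversals}\label{sec:sub}

Throughout, $G$ has $n\ge2$ vertices and $\omega=\lceil\log_2 n\rceil$. We often identify a subgraph with its vertex set, so $|H|$ counts vertices. An \emph{$(X,Y)$-path} is a path, possibly trivial, that meets $X$ exactly in its first vertex and $Y$ exactly in its last. An \emph{$(X,Y)$-connector} is a set of disjoint $(X,Y)$-paths, and an \emph{$(X,Y)$-separator} is a vertex set meeting all $(X,Y)$-paths. By Menger's Theorem, a largest connector and a smallest separator have the same size.

Let $\F$ be a nonempty, pairwise intersecting family of connected subgraphs of $G$. Fix a smallest transversal $T$ of $\F$, and put $\tau=|T|$. The \emph{rank} $r(X)$ of a vertex set $X$ is the size of a largest $(X,T)$-connector. This is the rank function of a matroid~\cite{Per}. Thus $r$ is monotone and submodular, and adding a vertex raises it by at most one. A set $X$ is \emph{independent} if $r(X)=|X|$. Note that any set $X$ meets at most $r(X)$ members of a family of disjoint paths ending in $T$.

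\begin{lemma}\label{lem:rank}
Let $X\subseteq V(G)$.
\begin{enumerate}
\item[(a)] If $r(X)<\tau$, then some member of $\F$ avoids $X$.
\item[(b)] For each $L\in\F$, there is an $(X,L)$-connector of size at least $r(X)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some member avoids a smallest $(X,T)$-separator. It is connected and meets $T$, so it avoids $X$.

(b) Let $S$ be an $(X,L)$-separator, and let $U$ be the union of the components of $G-S$ that meet $L$. Every member avoiding $S$ lies in $U$, so $S\cup(T\cap U)$ is a transversal. Hence $|T\setminus U|\le|S|$. Each $(X,T)$-path meets $S$ or ends in $T\setminus U$, and therefore $r(X)\le2|S|$.
\end{proof}

As in \cite{LMM,KR,NSTW}, we look for a long cycle that some member of $\F$ avoids and that is joined to this member by many disjoint paths. By Lemma~\ref{lem:rank}, a cycle of intermediate rank will do.

\begin{lemma}\label{lem:medium}
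If $\tau\ge128\omega$, then $G$ has a cycle $C$ with $\tau/(128\omega)\le r(C)\le\tau/2$.
\end{lemma}

\begin{proof}
We recall that some path meets every member of $\F$ (see \cite{BBR}). Indeed, suppose that a member $F$ meets a path only in its last vertex, as holds for a single vertex of $F$. If a member $F'$ avoids the path, extend the path inside $F$ until it first reaches $F'$, and repeat. By Lemma~\ref{lem:rank}(a), the final path has rank $\tau$.

Let $\rho=\lfloor\tau/(8\omega)\rfloor\ge16$, and let $\PP$ be a maximal family of disjoint paths of rank exactly $\rho$. Then $\PP$ is nonempty, and each path avoiding $\bigcup\PP$ has rank less than $\rho$.

Fix $P\in\PP$. The members of $\F$ avoiding $P$ lie in one component $U$ of $G-P$, and some path in $U$ meets them all. That path has rank at least $\tau-\rho\ge\rho$, so $U$ contains another path of $\PP$. Let $X$ be the set of vertices of $P$ with a neighbor in $U$, and let $S$ be a smallest $(X,T)$-separator. Since $r(S\cup P)\le2\rho<\tau$, some $L\in\F$ avoids $S\cup P$. Every $(P,L)$-path starts in $X$ and can be continued inside $L$ to $T$, so it meets $S$. Lemma~\ref{lem:rank}(b) gives $r(X)=|S|\ge\rho/2$.

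By spacing them evenly in a largest independent subset of $X$, we can choose eight vertices of $X$ so that the subpath of $P$ between any two has rank at least $\rho/14$. From each of them, take a path through $U$ that stops on first reaching another member of $\PP$. The interior of such a path has rank less than $\rho$.

Do this for every $P\in\PP$, and view the resulting paths as $8|\PP|$ arcs on the vertex set $\PP$. A random partition shows that $\PP$ can be split into sources and sinks with at least $2|\PP|$ arcs from sources to sinks. The underlying multigraph of these arcs has a subgraph of minimum degree at least $3$, and hence a cycle of length at most $2\omega$ (possibly two parallel edges). Let $P$ be a source on this cycle, and let $u,v\in P$ be the starting vertices of its two arcs. The arcs and the other members of $\PP$ on the cycle contain a path from $u$ to $v$ with nonempty interior outside $P$. Together with $P[u,v]$, it forms a cycle $C$ with $\tau/(128\omega)\le\rho/14\le r(C)\le4\omega\rho\le\tau/2$.
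\end{proof}

\begin{theorem}\label{thm:sub}
Let $R$ be a connected multigraph with $m\ge1$ edges. If every two maximum $R$-subdivisions in an $n$-vertex graph $G$ intersect, then $\tau_R(G)=O((\sqrt n+m)\log n)$, with an absolute implied constant.
\end{theorem}

\begin{proof}
Let $\F$ be the family of maximum $R$-subdivisions. We may assume that $\tau\ge128\omega$. Take $C$ from Lemma~\ref{lem:medium}, a member $F$ avoiding $C$, and a $(C,F)$-connector of size $k\ge\tau/(256\omega)$. Assign each of its ends in $F$ to a subdivided edge containing it. Consecutive ends on a subdivided edge are more than $|C|/2\ge k/2$ apart along it, since otherwise a detour through the longer arc of $C$ would enlarge $F$. As $F$ has at most $n+m$ edges, $(k-m)k/2\le n+m$. Thus $k=O(\sqrt n+m)$.
\end{proof}

\section{Locally longest path transversals}\label{sec:path}

Following \cite{NSTW}, call a path \emph{locally longest} if no path with the same ends is longer. Our main result is the following. We do not try to optimize the $o(1)$ terms, which depend only on $n$.

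\begin{theorem}\label{thm:main}
Every pairwise intersecting family of locally longest paths in an $n$-vertex graph $G$ has a transversal of size at most $n^{3/7+o(1)}$. If $\Delta\ge1$ bounds either the maximum degree of $G$ or the average degree of every simple minor of $G$, then there is a transversal of size at most $\Delta^{1/3}n^{1/3+o(1)}$.
\end{theorem}

The proof of Theorem~\ref{thm:sub} uses only that a long segment follows each end of the connector. For paths we show more: about $n/|C|$ vertices suffice to separate these segments from one another. If many of the segments and their connector paths have low rank, we can lengthen $C$ while keeping its rank under control. Otherwise the separator receives very many paths. In that case we choose a member of $\F$ that avoids a random part of the separator, and reach a contradiction.

Until Section~\ref{sec:combs}, $L$ is a locally longest path with at least two vertices and a fixed direction. Let $L^\circ$ be the cycle obtained by joining its ends with a new edge $e^*$. A cycle through $e^*$ in $G+e^*$ has at most $|L|$ vertices. The next observation is standard; compare \cite{NSTW,MNZ}.

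\begin{lemma}\label{lem:space}
Let $H$ be a $2$-connected subgraph of $G-L$ containing a cycle of length $g$. Any two vertices of $H$ are joined in $H$ by a path with at least $g/2$ edges. The ends on $L$ of an $(H,L)$-connector of size $k$ are more than $g/2$ apart along $L$, and so $(k-1)g\le2n$.
\end{lemma}

\begin{proof}
Join the two vertices to the cycle by disjoint paths in $H$, and use the longer arc. Two ends at distance at most $g/2$ on $L$ would thus allow a detour through $H$ that lengthens $L$.
\end{proof}

\subsection{Rerouting}

The following construction is in the spirit of Woodall's hopping lemma~\cite{Woo}. It uses P\'osa's rotations~\cite{Pos}, but each rotation may discard some vertices.

Fix an integer $d\ge1$, a family of disjoint subpaths of $L$ with at most $d$ vertices each, called \emph{windows}, and a set of \emph{free} vertices disjoint from $L$. Distances within a window are measured along it. A \emph{link} is a nontrivial path in $G$ whose interior vertices are free and whose ends are not; its ends are \emph{linked}. A \emph{target} is a path $A$ with at most $d$ vertices and a designated end $a$, containing no window vertex and no free vertex.

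Given a target $A$, define the following sets recursively for $t=0,1,\dots$. A vertex of $N(t)$ is \emph{inner at time $t$} if its window contains a vertex of $N(t)$ on each side of it. For $t<0$, put $N(t)=\varnothing$.
\begin{itemize}
\item A \emph{$t$-segment} is a nontrivial subpath $I[p,p']$ of a window $I$ such that $p$ and $p'$ are inner at time $t-\dist(p,p')$. Let $E(t)$ and $V(t)$ be the sets of edges and vertices of all $t$-segments.
\item $W(t)$ consists of the vertices of $A$ and the vertices incident with two edges of $E(t)$.
\item $N(t)$ is the set of window vertices linked to a vertex of $W(t)$.
\item $\Phi(t)$ is the set of interior vertices of links with an end in $W(t)$.
\end{itemize}
All these sets are nondecreasing in $t$. Subscripts distinguish the sets belonging to different targets. By definition,
\begin{equation}\label{eq:between}
\text{each vertex of $V(t)$ lies strictly between two vertices of $N(t-1)$ in its window.}
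\end{equation}

\begin{lemma}\label{lem:boundary}
For each window $I$, the average of $|I\cap(N(t)\setminus W(t))|$ over $0\le t<d$ is at most $8\omega$.
\end{lemma}

\begin{proof}
List the vertices of $I$ that become inner, in the order in which they do so, breaking ties arbitrarily. For each $p$ other than the first, let $S_p$ be the subpath from $p$ to a nearest earlier vertex of the list, and let $\ell_p$ be its number of edges. The first vertex and those with $\ell_p\ge i$ are pairwise at distance at least $i$. So at most $d/i$ vertices have $\ell_p\ge i$, and $\sum_p\ell_p\le d(1+\ln d)$.

Let $u(t)$ count the vertices $p$ that are inner at time $t$ while $S_p$ is not yet a $t$-segment. Each $p$ is counted at most $\ell_p$ times. The vertices inner at time $t$ lie in at most $u(t)+1$ components of the spanning subgraph of $I$ formed by its edges in $E(t)$. Those outside $W(t)$ are ends of their components. At most two vertices of $I\cap N(t)$ are not inner, so $|I\cap(N(t)\setminus W(t))|\le2u(t)+4$. The average is at most $6+2\ln d\le8\omega$.
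\end{proof}

We shall use paths and cycles that contain \emph{auxiliary edges}, which are new edges between vertices of $G$. A path or cycle \emph{respects} $(A,t)$ if it contains $A$, avoids $\Phi(t)$, and in each window either contains all edges of $E(t)$ or avoids $V(t)$. It then respects $(A,t')$ for all $t'\le t$.

\begin{lemma}\label{lem:reroute}
Let $A_1,\dots,A_q$ be disjoint targets, and let $t_1,\dots,t_q\le d$ be such that the sets $V_i(t_i)\cup\Phi_i(t_i)$ are pairwise disjoint. Let $z_i\notin A_i$ be linked to $W_i(t_i)$. Suppose that a cycle $Z$ consists of $e^*$, the $q$ auxiliary edges $a_iz_i$, and edges of $G$, and that it respects every $(A_i,t_i)$. Then $|Z|\le|L|+2qd$.
\end{lemma}

\begin{proof}
We first prove a statement about a single target.

\smallskip
\noindent\emph{Claim. Let $z\notin A$ be linked to $W(t)$, and let $P$ be a path from $a$ to $z$ that respects $(A,t)$, with $|P|\ge t+d+2$. Then $P$ can be turned into a cycle with at least $|P|-t-d$ vertices by deleting only edges of $E(t)$ and of $A$, adding only edges of $G$, and adding only vertices of $V(t)\cup\Phi(t)$.}
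\smallskip

Let $f(u)$ be the first time at which $u$ is linked to $W(\cdot)$, or $\infty$ if there is none. We use induction on $t$, and may assume that $t=f(z)$. Let $K$ be a link from $z$ to some $v\in W(t)$; its interior avoids $P$. If $v\in A$, then $P[v,z]\cup K$ is the required cycle, because $P$ begins with $A$.

Otherwise $v$ lies in a window $I$. Let $S$ be the maximal subpath of $I$ through $v$ with all edges in $E(t)$. Note that $z\notin W(t)$, since $z$ is an end of $P$. It follows that $K$ avoids $\Phi(t')$ for $t'<t$, as otherwise $z$ would be linked to $W(t')$.

Suppose first that $P$ contains the edges of $E(t)$ in $I$. Let $S'$ be the component of $S-v$ that follows $v$ on $P$. Choose $z'\in S'$ to minimize $f(z')+\dist(v,z')$, and put $t'=f(z')$. The edge from $v$ into $S'$ lies in a $t$-segment, whose end in $S'$ shows that $t'+\dist(v,z')\le t$. In particular $t'<t$ and $z'\ne z$.

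No edge of $I[v,z']$ is in $E(t')$. Indeed, suppose that one lies in a $t'$-segment $I[p,p']$, with $p$ before $p'$ on $P$. If $p\in S'$, then $p$ is closer to $v$ than $z'$ is, and $f(p)<t'$. If $p\notin S'$, then $p'\in S'$ and $f(p')+\dist(v,p')\le t'$. Either case contradicts the choice of $z'$. Thus $P[a,v]\cup K\cup P[z',z]$ is a path from $a$ to $z'$ that respects $(A,t')$. It has at least $|P|-(t-t')$ vertices, and induction applies.

Suppose next that $P$ avoids $V(t)\cap I$. Now choose $z'\in S$ to minimize $f(z')+\dist(v,z')$, and again put $t'=f(z')$. If a vertex $u$ lies on a $t''$-segment, then the end $p$ of that segment nearer to $u$ satisfies $f(p)+\dist(u,p)<t''$. With $u=v$ and $t''=t$, this gives $t'<t$. With $t''=t'$, it shows that a vertex of $V(t')$ on $I[v,z']$ would contradict the choice of $z'$. Hence $P\cup K\cup I[v,z']$ is a path that respects $(A,t')$, and induction applies. This proves the claim.

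If $|Z|>|L|+2qd$, delete $a_1z_1$ and apply the claim, losing at most $2d$ vertices. The new cycle contains $e^*$ and the other auxiliary edges. By the disjointness assumptions, it respects $(A_i,t_i)$ for all $i>1$. After $q$ such steps, we have a cycle through $e^*$ in $G+e^*$ with more than $|L|$ vertices, which is impossible.
\end{proof}

\begin{lemma}\label{lem:order}
Let $A_1,A_2$ be disjoint targets such that every link between them is a single edge, and give each window a direction. Suppose that whenever $p$ strictly precedes $p'$ in a window $I$, the graph $G+e^*+a_1p+a_2p'$ has a cycle with more than $|L|+4d$ vertices, none of them free, that contains the three added edges, both targets, and all window edges outside $I[p,p']$. Then, for all $t_1,t_2\le d$:
\begin{enumerate}
\item[(i)] $W_1(t_1)$ and $W_2(t_2)$ are disjoint, and every link between them joins $A_1$ to $A_2$;
\item[(ii)] no vertex of $N_1(t_1)$ strictly precedes a vertex of $N_2(t_2)$ in a window;
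\item[(iii)] $V_1(t_1)\cup\Phi_1(t_1)$ and $V_2(t_2)\cup\Phi_2(t_2)$ are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $t_1+t_2$, noting that (ii) is vacuous if a time is negative. By \eqref{eq:between} and (ii) for earlier times, $V_1(t_1)$ avoids $V_2(t_2)\cup N_2(t_2)$, and $V_2(t_2)$ avoids $N_1(t_1)$. This gives (i). A common vertex of $\Phi_1(t_1)$ and $\Phi_2(t_2)$ would give a link with nonempty interior between $W_1(t_1)$ and $W_2(t_2)$, so (iii) follows too.

Suppose that $p\in N_1(t_1)$ strictly precedes $p'\in N_2(t_2)$ in $I$. If $I[p,p']$ had an edge of $E_1(t_1)$, then a vertex of $N_1(t_1-1)$ would precede $p'$, contrary to induction. Likewise it has no edge of $E_2(t_2)$. So the cycle in the hypothesis respects $(A_1,t_1)$ and $(A_2,t_2)$, contradicting Lemma~\ref{lem:reroute}.
\end{proof}

\subsection{Two separators}

In this subsection, $C$ is a cycle in $G-L$ of length $g\ge60$, and $d=\lfloor g/30\rfloor$.

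\begin{lemma}\label{lem:block}
Let $H$ be the block of $G-L$ containing $C$. There is a set $B\subseteq V(L)$ of size $O(\omega n/g)$ such that $H$ is a block of $G-B$.
\end{lemma}

\begin{proof}
Partition $L$ into $O(n/g)$ windows. Let the vertices outside $L\cup H$ be free, and let each vertex of $H$ be a target. As $H$ is a block, every link between two targets is an edge.

Let $c,c'\in H$ be distinct, and let $p,p'$ be distinct vertices of a window $I$. In $L^\circ$, replace $I[p,p']$ by the auxiliary edges $cp$ and $c'p'$ together with a path from $c$ to $c'$ given by Lemma~\ref{lem:space}. The resulting cycle has at least $|L|-d+g/2>|L|+4d$ vertices. Thus Lemma~\ref{lem:order} applies with either direction on the windows. Consequently, each window either meets at most one of the sets $N_c(d)$, or meets their union in a single vertex. By Lemma~\ref{lem:boundary}, there is a $t<d$ for which $B=\bigcup_c(N_c(t)\setminus W_c(t))$ has size $O(\omega n/g)$.

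If $H$ is not a block of $G-B$, then some path in $G-B$ joins distinct $c,c'\in H$ and has nonempty interior outside $H$. This path must meet $L$. Following it from $c$, we see inductively that all its vertices on $L$ belong to $W_c(t)$. The last of them is linked to $c'$, contrary to Lemma~\ref{lem:order}(i).
\end{proof}

\begin{lemma}\label{lem:segments}
Let $D$ be a subpath of $C$ with $|D|\le g/2$. Let $Q_1,\dots,Q_k$ be a $(C,L)$-connector whose paths start in $D$ and end at $x_1,\dots,x_k$, in this order along $L$. Suppose that at least $d$ vertices follow $x_k$ on $L$, and let $J_j$ be the subpath formed by the $d$ vertices after $x_j$. Then there are pairwise disjoint vertex sets $B,U_1,\dots,U_k$ such that $|B|\le g+O(\omega^3n/g)$, $J_j\subseteq U_j$, and all neighbors of $U_j$ outside $U_j$ lie in $B\cup Q_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:space}, $k=O(n/g)$ and the sets $J_j\cup\{x_j\}$ are disjoint. Partition the rest of $L$ into $O(n/g)$ windows, directed along $L$. Let the vertices outside $L\cup C\cup\bigcup_jQ_j$ be free. The targets are the paths $J_j$, with $a_j$ the successor of $x_j$. Let $c_j$ be the first vertex of $Q_j$. The \emph{long arc} between $c_i$ and $c_j$ is the one containing $C-D$; it has at least $g/2\ge15d$ vertices.

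For $i\ne j$, let $P_{ij}$ be the path that runs forward on $L^\circ$ from $a_i$ to $x_j$, through $Q_j$, the long arc and $Q_i$, and then backward on $L^\circ$ from $x_i$ to $a_j$. It contains $e^*$ and has at least $|L|+15d$ vertices. A link between $J_i$ and $J_j$ would close it into a cycle at a loss of at most $2d$ vertices, so there is no such link.

Suppose that $x_i$ comes before $x_j$ as we go forward on $L^\circ$ from a window $I$. If $p$ strictly precedes $p'$ in $I$, then removing the edges and interior of $I[p,p']$ from $P_{ij}$ and adding $a_ip$ and $a_jp'$ gives a single cycle. For the other windows, the same holds with $i$ and $j$ exchanged. So Lemma~\ref{lem:order} applies to $J_i$ and $J_j$, after reversing those other windows. In terms of the direction of $L$, it yields:
\begin{equation}\label{eq:order}
\begin{gathered}
\text{if $x_i$ comes before $x_j$ going forward from $I$, then}\\
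\text{no vertex of $N_i(d)$ strictly precedes a vertex of $N_j(d)$ in $I$.}
\end{gathered}
\end{equation}
It also shows that $W_i(d)$ and $W_j(d)$ are disjoint and not linked.

No interior vertex $y$ of $Q_i$ is linked to $W_j(d)$ either. Otherwise, go from $a_j$ forward around $L^\circ$ to $x_j$, through $Q_j$ and the long arc, and along $Q_i$ to $y$. Adding the auxiliary edge $a_jy$ gives a cycle that contradicts Lemma~\ref{lem:reroute}.

For $t<d$, put $B(t)=\bigcup_j(N_j(t)\setminus W_j(t))$ and $B=B(t)\cup C\cup\{x_1,\dots,x_k\}$. Let $U_j$ consist of $W_j(t)$ and the free vertices reachable from it through free vertices. By the above, these sets have all the required properties apart from the bound on $|B|$. It remains to choose $t$.

The \emph{span} of $j$ in a window $I$ is the shortest subpath containing $N_j(d)\cap I$, if this set is nonempty. By \eqref{eq:order}, the spans in $I$ are edge-disjoint. Choose a largest family of vertex-disjoint spans in $I$, let $\nu(I)$ be its size, and call the corresponding indices \emph{active} in $I$. Since spans are intervals, some $\nu(I)$ vertices meet all of them. So at most $2\nu(I)$ spans contain an edge, and every other span is one of these $\nu(I)$ vertices. By Lemma~\ref{lem:boundary}, the average of $|B(t)\cap I|$ over $t<d$ is at most $17\omega\nu(I)$. It therefore suffices to prove that
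\begin{equation}\label{eq:nu}
\sum_I\nu(I)=O(\omega^2n/g).
\end{equation}

List the active indices of $I$ in the order in which the $x_j$ are met going forward from $I$. By the Erd\H{o}s--Szekeres theorem, all but at most $64\omega^2$ of them can be partitioned into subsequences of length $8\omega$ along which the $c_j$ are monotone on $D$. Call these subsequences \emph{chains}; each is increasing or decreasing on $D$.

Write $\langle i,j\rangle$ for the residue of $j-i$ in $\{0,\dots,k-1\}$. In a chain $j_1,j_2,\dots$, call a term $j_h$ with $h\ge3$ \emph{good} if $\langle j_1,j_h\rangle\ge2\langle j_{h-2},j_h\rangle$, and let its \emph{scale} be $\lfloor\log_2\langle j_{h-2},j_h\rangle\rfloor$. If $h\ge3$ and $j_h$ is not good, then $\langle j_1,j_h\rangle>2\langle j_1,j_{h-2}\rangle$. This happens at most $\omega$ times for each parity of $h$, so at least half of the terms of each chain are good. We shall show that no index is good, with the same scale, in two increasing chains or in two decreasing chains. It follows that the chains have at most $4\omega k$ terms in total, which gives \eqref{eq:nu}.

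Suppose that $j'$ is such an index. Its two chains belong to different windows $I$ and $I'$, named so that $I$ comes first going forward from $x_{j'}$. Let $i,j,j'$ be consecutive terms of the chain of $I$, and let $i'$ be the first term of the chain of $I'$. The scales agree, so $\langle i',j'\rangle>\langle i,j'\rangle$. Thus the cyclic order on $L^\circ$ is
\[
x_{i'},\ x_i,\ x_j,\ x_{j'},\ I,\ I'.
\]
By \eqref{eq:order}, in both windows those spans of $j',j,i,i'$ that exist occur in this order. In $I$, let $p_j$ be the last vertex of the span of $j$, and $p_i$ the first vertex of the span of $i$. In $I'$, let $p_{j'}$ be the last vertex of the span of $j'$, and $p_{i'}$ the first vertex of the span of $i'$. Active spans are disjoint, so $p_j\ne p_i$ and $p_{j'}\ne p_{i'}$.

Delete from $L^\circ$ the edges $x_ha_h$ for $h\in\{i',i,j,j'\}$, as well as the edges and interiors of $I[p_j,p_i]$ and $I'[p_{j'},p_{i'}]$. Six forward arcs remain:
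\[
[a_{i'},x_i],\quad[a_i,x_j],\quad[a_j,x_{j'}],\quad[a_{j'},p_j],\quad[p_i,p_{j'}],\quad[p_{i'},x_{i'}].
\]
The four auxiliary edges $a_hp_h$ join the first and last arcs into a path from $x_i$ to $x_{i'}$, and the other four into a path from $x_j$ to $x_{j'}$.

On $D$, the vertices $c_{i'},c_i,c_j$ lie on the same side of $c_{j'}$, and $c_j$ lies between $c_i$ and $c_{j'}$. Hence the outer two of these four vertices are $c_{j'}$ and one of $c_i,c_{i'}$. Join the outer two by their long arc and the middle two along $D$, and add the four paths $Q_h$. We obtain a single cycle $Z$ through $e^*$ with $|Z|\ge|L|-2d+15d>|L|+8d$.

For each of the four indices $h$, the cycle $Z$ respects $(J_h,d)$. Indeed, the only span edges of these indices that were deleted are those of $i$ and $j$ in $I'$. By \eqref{eq:between}, the sets $V_i(d)\cap I'$ and $V_j(d)\cap I'$ lie in the interior of $I'[p_{j'},p_{i'}]$, which $Z$ avoids. In view of Lemma~\ref{lem:order}(iii), this contradicts Lemma~\ref{lem:reroute}.
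\end{proof}

\subsection{Long cycles through pods}

From now on $n$ is large. Put
\[
h=\lceil\sqrt\omega\,\rceil,\qquad M=2^h,\qquad s=\omega^{2h},\qquad\sigma=4hM^3.
\]
Both $s$ and $\sigma$ are $n^{o(1)}$. For $w\ge1$, a \emph{pod of strength $w$} on a cycle $C$ is a subgraph with exactly $s$ vertices on $C$, its \emph{feet}, in which any two feet are joined by a path having at least $w$ interior vertices, none on $C$.

The next lemma is related to a result of \cite{NSTW} on cycles through many vertices attached to a cycle by three edges, and to a theorem of \cite{BCPS} on paths using many edges of a matching. Having many feet allows a short proof.

\begin{lemma}\label{lem:pods}
If $C$ has $t\ge1$ disjoint pods of strength $w$, then their union with $C$ contains a cycle of length at least $wt/\sigma$ that has at least two vertices on $C$.
\end{lemma}

\begin{proof}
Number the vertices of $C$ consecutively from $0$. For $0\le i\le h$, cut $C$ into consecutive \emph{intervals of level $i$} with $M^i$ vertices each, the last possibly shorter. Since $M^h\ge n$, there is only one interval of level $h$. An interval of level $i\ge1$ consists of at most $M$ intervals of level $i-1$, its \emph{children}. As a pod has $(\omega^2)^h$ feet, it has feet in at least $\omega^2$ children of some interval. Assign it to one such interval. At least $t/h$ pods are assigned to intervals of a single level.

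Let $S$ be an interval of this level with $u\ge1$ assigned pods. For at least $u/M^2$ of them, the first and last children of $S$ containing a foot are the same two children $S_1,S_2$. Color the children strictly between $S_1$ and $S_2$ independently and uniformly with $\omega$ colors. Any one of these pods misses a color with probability at most $\omega(1-1/\omega)^{\omega^2-2}\le1/2$. Fix a coloring in which at least $u/(2M^2)$ of them have a foot of every color.

We join these pods into \emph{strings}, which are sequences of pods in which consecutive pods are connected by subpaths of $C$. Initially each pod is a string. In round $i$, for $1\le i\le\omega$, each string selects a foot of color $i$ in one of its end pods. Within each child of color $i$, pair consecutive selected feet, leaving at most one unpaired. Concatenate the two strings of each pair using the subpath of $C$ between the feet. Different rounds use different children, so all connecting subpaths are disjoint.

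A round turns $x$ strings into at most $(x+M)/2$. Hence at most $M+1$ strings remain at the end, and one has at least $u/(4M^3)$ pods. Follow $C$ from the first vertex of $S$ to a foot in $S_1$ of the first pod of this string. Traverse the string, using at least $w$ vertices outside $C$ in each pod, and leave the last pod at a foot in $S_2$. Then follow $C$ to the last vertex of $S$. Substituting this path for $S$, for every such $S$, gives the required cycle.
\end{proof}

We also need a packing and covering statement. Its proof is a standard maximal forest argument; see \cite{BHJ} for arguments of this kind.

\begin{lemma}\label{lem:forest}
Let $k$ vertices of a graph be designated as terminals. Either there are at least $k/(4s^2)$ disjoint trees with at least $s$ terminals each, or one can delete at most $k/2$ vertices so that every component has fewer than $s$ terminals.
\end{lemma}

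\begin{proof}
Attach a new pendant vertex to each terminal. Take a maximal forest $F$, possibly empty, with maximum degree at most $s$, all leaves new, and at least $s$ leaves in each component. Let $p$ be its number of leaves. Let $X$ consist of the neighbors of its leaves and its vertices of degree at least $3$, so that $|X|\le2p$.

Suppose that some component of the original graph minus $X$ has $s$ terminals. Their pendant vertices are not in $F$. If the component avoids $F$, we can add to $F$ a tree whose leaves are $s$ of these pendant vertices. Otherwise we can add a path from one of them to a vertex of degree $2$ in $F$. Both contradict maximality, so we are done if $p\le k/4$.

If $p>k/4$, root each component of $F$ at a nonleaf. Repeatedly cut off the subtree at a lowest vertex having at least $s$ new vertices below it. Each piece contains at most $s(s-1)$ new vertices, and fewer than $s$ are left over in each component. So there are at least $p/s^2$ pieces. Deleting their new vertices gives the trees.
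\end{proof}

\subsection{Combs and the proof of Theorem~\ref{thm:main}}\label{sec:combs}

Now let $\F$ be a nonempty, pairwise intersecting family of locally longest paths, with $T$, $\tau$ and $r$ as in Section~\ref{sec:sub}. Fix $\vep>0$, and let $n$ be large in terms of $\vep$. We write $x\lesssim y$ if $x\le n^{o(1)}y$, where the factor does not depend on $G$ or $\F$.

For $Y\subseteq V(G)$, a \emph{$Y$-comb} consists of a path $S$ in $G-Y$, its \emph{spine}, and an $(S,Y)$-connector, whose paths are its \emph{teeth}. A tooth starts at its \emph{root} and ends at its \emph{tip}.

\begin{lemma}\label{lem:combs}
If $\tau\ge n^{1/3+\vep}$, then $\tau\lesssim n/\tau$, and there are a set $Y$ with $|Y|\lesssim n/\tau$ and a family of $\gtrsim\tau$ $Y$-combs that are pairwise disjoint outside $Y$. Each comb has $\gtrsim\tau$ teeth, an independent set of roots, and a spine of rank at most $\tau/10$.
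\end{lemma}

\begin{proof}
Let $\rho=\lfloor\tau/\omega^3\rfloor$, and take a cycle $C_0$ from Lemma~\ref{lem:medium}. Choose an integer $t\ge0$ as large as possible such that some cycle $C$ satisfies
\[
|C|\ge1.01^t\qquad\text{and}\qquad|r(C)-r(C_0)|\le20\rho t.
\]
Since $t=O(\omega)$, we have $\tau/(200\omega)\le r(C)<\tau$. Put $g=|C|$ and $d=\lfloor g/30\rfloor$. By Lemma~\ref{lem:rank}, some $L\in\F$ avoids $C$, and there is a $(C,L)$-connector of size $\lceil r(C)/2\rceil$. With Lemma~\ref{lem:space}, this gives $\tau\lesssim g\lesssim n/\tau$.

Traverse $C$ once, ending the current subpath whenever it has $\lfloor g/100\rfloor$ vertices or the rank of the whole traversed part has grown by $\rho$ since the previous cut. This partitions $C$ into $O(\omega^3)$ subpaths. By submodularity, each such subpath $D$ has $r(C-D)\ge r(C)-\rho$. Choose the subpath $D$ in which the most connector paths start, and keep these paths except for the one ending last on $L$. We obtain $Q_1,\dots,Q_k$ with $k=\Omega(\tau/\omega^4)$ and $k\le\tau$. Define $x_j$ and $J_j$ as in Lemma~\ref{lem:segments}.

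An \emph{ear} is a path with distinct ends in $D$ and no other vertex on $C$. We claim that
\begin{equation}\label{eq:ear}
\text{no ear of rank at most $20\rho$ contains one of the paths $J_j$.}
\end{equation}
Otherwise, substitute the ear for the subpath of $D$ between its ends. The new cycle has length at least $g-g/100+d\ge1.01g$ and rank within $20\rho$ of $r(C)$, contrary to the choice of $t$.

Say that $j$ has \emph{type 1} if $r(Q_j)>\rho$, \emph{type 2} if $r(Q_j)\le\rho$ and $r(J_j)\ge2\rho$, and \emph{type 3} otherwise.

\smallskip
\noindent\emph{Few indices have type 3.} Let $j<j'$ be consecutive among the indices of type 3. Apply \eqref{eq:ear} to $Q_j\cup L[x_j,x_{j'}]\cup Q_{j'}$. It follows that this path has an initial segment $P_j$ of rank $6\rho$ that ends before $x_{j'}$. This segment contains $Q_j\cup J_j$, which has rank less than $3\rho$. Thus $P_j$ is defined for all but the last index of type 3, and these paths are disjoint.

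Let $\Gamma_j$ be the set of vertices that can be reached by following $P_j$ to a vertex beyond $J_j$, and then taking at most $2\rho$ further steps to vertices outside $P_j\cup C$. The sets $\Gamma_j$ are disjoint. To see this, consider routes from $P_i$ and $P_j$ to a common vertex. If the continuation from $P_i$ meets $P_j$, stop it at its first vertex on $P_j$ and return along $P_j$ to $C$. This gives an ear containing $J_i$. The case with $i$ and $j$ exchanged is the same. In the remaining case, the two routes contain an ear through both $J_i$ and $J_j$. Each of these ears has rank at most $16\rho$, contradicting \eqref{eq:ear}.

In a $(P_j,T)$-connector of size $6\rho$, at least $3\rho$ paths start beyond $J_j$. Follow each of these for $\rho$ steps, stopping earlier if it reaches $C$ or ends. At least $\rho$ of them behave in the same one of the following ways.
\begin{itemize}
\item They end in $T$ without reaching $C$. Then $|\Gamma_j\cap T|\ge\rho$.
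\item They take $\rho$ steps without reaching $C$. Then $|\Gamma_j|\ge\rho^2$.
\item They reach $C$. On each, take the last vertex of $L$ before $C$ is reached. By Lemma~\ref{lem:space}, these vertices are more than $g/2>2\rho$ apart on $L$. From all but at most two of them, we can take $\rho$ steps along $L$ away from $x_j$. These walks are disjoint and stay in $\Gamma_j$, so $|\Gamma_j|\ge\rho(\rho-2)$.
\end{itemize}
Hence at most $1+\tau/\rho+n/(\rho(\rho-2))$ indices have type 3. This is $o(k)$, because $\tau\ge n^{1/3+\vep}$.

So at least $k/3$ indices have type 1, or at least $k/3$ have type 2. In either case we shall find a set $Y$ with $|Y|\lesssim n/\tau$ and $\gtrsim\tau$ disjoint sets $U_j\subseteq V(G)\setminus Y$ with the following property:
\begin{equation}\label{eq:regions}
\begin{gathered}
\text{$U_j$ contains a path $S_j$ of rank at most $2\rho$, and there are at least $\rho/2$ disjoint}\\
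\text{$(S_j,T)$-paths, each of which stays in $U_j$ until it ends or meets $Y$.}
\end{gathered}
\end{equation}

\smallskip
\noindent\emph{Many indices of type 1.} Suppose that there are $k_1\ge k/3$ of them. Let $w=\lceil25\sigma s^2n/k^2\rceil$, so that $w\lesssim n/\tau^2$ and $w=o(\rho)$. Let $Y_0$ consist of $C$ and the first $w$ interior vertices of each $Q_j$ of type 1. The remaining interior of such a $Q_j$ is a path $Q'_j$ of rank at least $\rho/2$. Let its first vertex $z_j$ be a terminal, and apply Lemma~\ref{lem:forest} in $G-L-Y_0$.

Suppose that we get at least $k/(12s^2)$ trees. Join $s$ terminals of each tree to $C$ along their paths $Q_j$. This gives disjoint pods of strength $2w$. By Lemma~\ref{lem:pods}, the block $H$ of $G-L$ containing $C$ has a cycle of length at least $wk/(6s^2\sigma)>4n/k$. Since the paths $Q_j$ contain an $(H,L)$-connector of size $k$, this contradicts Lemma~\ref{lem:space}.

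Thus there is a set $X$ with $|X|\le k_1/2$ such that each component of $G-L-Y_0-X$ has fewer than $s$ terminals. Take $B$ from Lemma~\ref{lem:block}, and put $Y=Y_0\cup X\cup B$. Then $|Y|\le g+wk+k+|B|\lesssim n/\tau$. A path between two terminals in $G-Y$ extends along their paths $Q_j$ to an ear in $G-B$. By the choice of $B$, this ear lies in $H$, so it avoids $L$. Therefore each component of $G-Y$ also has fewer than $s$ terminals. At least $k_1/2$ of the paths $Q'_j$ avoid $Y$, and at least $k_1/(2s)$ of these lie in distinct components $U_j$ of $G-Y$. An initial segment $S_j$ of $Q'_j$ of rank $\lceil\rho/2\rceil$ satisfies \eqref{eq:regions}.

\smallskip
\noindent\emph{Many indices of type 2.} Take $B$ and the sets $U_j$ from Lemma~\ref{lem:segments}, and put $Y=B$. For $j$ of type 2, let $S_j$ be an initial segment of $J_j$ of rank $2\rho$. In an $(S_j,T)$-connector of size $2\rho$, at most $r(Q_j)\le\rho$ paths meet $Q_j$. The others satisfy \eqref{eq:regions}.

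\smallskip
Finally, in either case, discard the at most $4\tau/\rho=O(\omega^3)$ sets $U_j$ that contain at least $\rho/4$ vertices of $T$. For each remaining $j$, at least $\rho/4$ of the paths in \eqref{eq:regions} meet $Y$. Stopping them at their first vertices in $Y$ gives the teeth of a comb with spine $S_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\vep$ is arbitrary, we may assume that $\tau\ge n^{1/3+\vep}$. Take $Y$ and the combs from Lemma~\ref{lem:combs}, keeping at most $\tau$ combs. The last edges of the teeth are $\gtrsim\tau^2$ distinct edges incident with $Y$. Contracting each comb minus its tips to a vertex gives a simple minor with $\gtrsim\tau^2$ edges and $\lesssim n/\tau$ vertices. Either hypothesis on $\Delta$ therefore gives $\tau^2\lesssim\Delta n/\tau$. This proves the second assertion.

For the first, suppose that $\tau\ge n^{3/7+\vep}$, and put $\kappa=n/\tau^2$. Then
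\begin{equation}\label{eq:kappa}
\kappa\gtrsim1\qquad\text{and}\qquad\tau/\kappa^3=\tau^7/n^3\ge n^{7\vep}.
\end{equation}
The combs are disjoint outside $Y$, so at least half of them have $\lesssim n/\tau$ vertices outside $Y$. In each of these, at least half of the teeth have $\lesssim\kappa$ edges. We may thus assume that there are $k$ combs with exactly $3b$ teeth each, where $\tau\lesssim k\le\tau$ and $\tau\lesssim b\le\tau$, and that each tooth has at most $\lambda$ edges, where $1\le\lambda\lesssim\kappa$. Divide the teeth of each comb, in their order along the spine, into $b$ \emph{early}, $b$ \emph{middle} and $b$ \emph{late} teeth.

\smallskip
\noindent\emph{Choosing a cycle.} Call a comb \emph{closable} if some other comb, its \emph{partner}, contains one of its early tips and one of its late tips. Each comb determines $b^2$ ordered pairs consisting of an early tip and a late tip, and a comb that is not closable shares none of its pairs. So at most $|Y|^2/b^2\lesssim\kappa^2$ combs are not closable. By \eqref{eq:kappa}, at least $k/2$ are closable.

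Let the \emph{load} of $y\in Y$ be the number of closable combs having $y$ as a middle tip. The loads sum to $\gtrsim\tau^2$. Hence, for some power of two $\delta$, the loads in $[\delta,2\delta)$ also sum to $\gtrsim\tau^2$. In particular $\delta\gtrsim\tau^2/|Y|\gtrsim\tau/\kappa$. Some closable comb $K$ has a set $Y_0$ of $b_0\gtrsim\tau$ middle tips with loads in $[\delta,2\delta)$.

Fix a partner $K'$ of $K$. An early tooth and a late tooth of $K$, two teeth of $K'$, and subpaths of the two spines form a cycle $C$. This cycle meets each middle tooth of $K$ exactly in its root, and
\[
b\le r(C)\le\tau/5+4\lambda.
\]
Call a tooth \emph{relevant} if it is a middle tooth of a closable comb other than $K$ and $K'$, and its tip is in $Y_0$. The number $N$ of relevant teeth satisfies
\[
N\ge b_0(\delta-2)\ge b_0\delta/2\gtrsim\tau^2/\kappa.
\]

\smallskip
\noindent\emph{Choosing a member of $\F$.} Mark each vertex of $Y_0$ independently with probability $p=1/(10\lambda)$. With positive probability, both of the following hold:
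\begin{itemize}
\item at most $2pb_0$ vertices are marked;
\item whenever $pu\ge32\omega$, any $u$ consecutive relevant teeth of a comb include at least $pu/2$ with marked tips.
\end{itemize}
Indeed, the first fails with probability at most $1/2$. The tips of a comb are distinct, so Chernoff's inequality shows that the second fails with probability at most $n^3e^{-4\omega}=o(1)$. Fix such a marking.

The union of $C$ with the teeth of $K$ having marked tips has rank at most $\tau/5+4\lambda+2pb_0\lambda<\tau$. Let $L\in\F$ avoid this union. Let $H$ be the block of $G-L$ containing $C$, and let $g$ be the length of a longest cycle in $H$. Since $r(C)\ge b$, Lemmas~\ref{lem:rank} and~\ref{lem:space} give $\tau\lesssim g\lesssim n/\tau$. Apply Lemma~\ref{lem:block} to a longest cycle of $H$. We obtain $B\subseteq V(L)$ such that $H$ is a block of $G-B$ and $|B|+k\lesssim n/g$.

\smallskip
\noindent\emph{Finding a longer cycle in $H$.} Put
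\[
u=\left\lfloor\frac{N}{4s(|B|+k)}\right\rfloor.
\]
The fraction is $\gtrsim(\tau^2/\kappa)(g/n)=g/\kappa^2$. By \eqref{eq:kappa}, it follows that $u\gtrsim g/\kappa^2$ and $pu\gtrsim\tau/\kappa^3$, so $pu\ge32\omega$.

In each comb, divide the relevant teeth into \emph{runs} of $2su$ consecutive ones, leaving fewer than $2su$ over. The \emph{body} of a run consists of its teeth without their tips, together with the subpath of the spine from its first root to its last. The bodies are disjoint. Discard each run whose body meets $B$. In all we lose at most $2su(k+|B|)\le N/2$ relevant teeth, so at least $N/(4su)$ runs remain.

Split each run into $2s$ \emph{groups} of $u$ consecutive relevant teeth. Choose runs greedily, picking from each odd-numbered group of a chosen run one tooth whose tip is marked and has not been picked before. Suppose that this stops after $t$ runs. We claim that $t\gtrsim\tau/\kappa$.

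If $t\ge N/(8su)$, then $t\ge k/2$, and the claim holds. Otherwise at least $N/(8su)$ runs were not chosen. Each has a group in which all marked tips have been picked, and this group has at least $pu/2$ marked tips. Each of the $st$ picked tips lies on fewer than $2\delta$ relevant teeth. Therefore
\[
2\delta st\ge\frac{N}{8su}\cdot\frac{pu}{2},\qquad\text{and so}\qquad t\ge\frac{pb_0}{64s^2}\gtrsim\frac{\tau}{\kappa}.
\]

For each chosen run, take its subpath of the spine, its $s$ picked teeth, and the $s$ teeth of $K$ with the same tips. Their union is a tree that meets $C$ exactly in $s$ roots of $K$. The path in this tree between any two of these roots passes through all $u$ roots of an even-numbered group. So we have $t$ disjoint pods of strength $u$ on $C$. They avoid $B$, since the remaining bodies avoid $B$ and the teeth of $K$ with marked tips avoid $L$.

By Lemma~\ref{lem:pods}, $G-B$ has a cycle with at least two vertices on $C$ and length at least
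\[
\frac{ut}{\sigma}\gtrsim\frac{g}{\kappa^2}\cdot\frac{\tau}{\kappa}\ge n^{7\vep}g.
\]
This cycle lies in the block $H$. For large $n$ it is longer than $g$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Every connected $n$-vertex graph $G$ has $\lpt(G)\le n^{3/7+o(1)}$, and every $2$-connected $n$-vertex graph $G$ has $\lct(G)\le n^{3/7+o(1)}$. In any class of graphs with bounded maximum degree or with a fixed excluded minor, both bounds improve to $n^{1/3+o(1)}$.
\end{corollary}

\begin{proof}
The longest paths of a connected graph are locally longest and pairwise intersecting. In a $2$-connected graph, delete one edge from each longest cycle. The resulting paths are locally longest and have the same vertex sets as the cycles, so they pairwise intersect. Now apply Theorem~\ref{thm:main}, recalling that graphs with a fixed excluded minor have bounded average degree (see \cite[Chapter~7]{Die}).
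\end{proof}

Our rotations need not preserve the type of a subdivision, and we do not know whether an exponent below $1/2$ holds for every fixed $R$. For paths and cycles, the exponent $3/7$ enters only through \eqref{eq:kappa}; the earlier steps work down to $1/3$. It would be interesting to prove the bound $n^{1/3+o(1)}$ without a sparsity assumption. A constant bound remains out of reach of these methods.

\end{document}
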